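\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\epsilon}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ (#1).}

\begin{document}

\title[Sharp criteria for the stochastic singular C-S model]{Sharp Criteria for the Stochastic Singular Cucker--Smale Model: Collision-Avoidance and Flocking in Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
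We consider the Cucker--Smale (C-S) system with a possibly singular weight $\psi$ and a common multiplicative It\^o noise of intensity $D(t)$. Collisions are excluded for all collisionless data if and only if $\psi$ is not integrable at the origin; no monotonicity or moment assumption is needed. We then characterize flocking in mean for non-increasing $\psi$. For constant $D\ne0$, it occurs if and only if
\[
\int_1^\infty\exp\Big(-\frac{2\lambda}{D^2}\int_1^r\frac{\psi(s)}s\,ds\Big)\frac{dr}r<\infty,
\]
where $\lambda$ is the coupling strength. In dimension $d\ge2$ this condition is necessary for almost every single initial datum. We also give a necessary and sufficient condition for each square integrable intensity, with the exact range of exponents and moments for power weights. Finally, we identify the critical length scale for an arbitrary intensity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

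The model of Cucker and Smale \cite{CS07} describes a group of agents who align their velocities through a weight depending on their distances. A singular weight may keep the agents apart, and a noise accounts for uncertain communication. Huang and Zhang \cite{HZ} combined the two features in the system
\begin{equation}\label{CS}
\left\{\begin{aligned}
dx_i&=v_i\,dt,\\
dv_i&=\frac\lambda N\sum_{j\ne i}\psi(|x_i-x_j|)(v_j-v_i)\,dt+D(t)v_i\,dW,\qquad i=1,\dots,N.
\end{aligned}\right.
\end{equation}
Here $N\ge2$, $x_i,v_i\in\R^d$, $\lambda>0$, and $W$ is a scalar Brownian motion on $(\Omega,\F,\P,\{\F_t\})$. We assume that $\psi:(0,\infty)\to[0,\infty)$ is locally Lipschitz and that $D\in L^2_{\rm loc}[0,\infty)$ is deterministic. The initial datum $(x^0,v^0)$ is $\F_0$-measurable and independent of $W$. It is always centered, $\sum x_i^0=\sum v_i^0=0$, and collisionless, $x_i^0\ne x_j^0$ for $i\ne j$.

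Without noise and for $\psi(r)=r^{-\alpha}$, collisions are excluded exactly when $\alpha\ge1$ \cite{CCMP17}; see \cite{JKLS} for recent extensions to digraphs. For \eqref{CS}, collision-avoidance was proved in \cite{HZ} under three assumptions: $\psi_*(r):=\inf_{0<s\le r}\psi(s)$ is not integrable at $0$, $\psi$ is globally Lipschitz away from $0$, and $v^0$ has a moment of some positive order.

As for the large time behavior, Ahn and Ha \cite{AH10} showed that a constant noise produces pathwise flocking. Flocking in expectation is harder to obtain. It was studied in \cite{TLY14,CDP18,CS19,COT}, mainly for weights with a positive lower bound; for agent-wise independent noises and time delay, see \cite{HWWZ}. The best results we know for \eqref{CS} with a decaying weight are those of \cite{HZ}, where $x^0\in L^1$ and $v^0\in L^q$ with $q>1$. For constant $D$, flocking in mean is obtained there when $\psi_*(r)$ exceeds a suitable multiple of $\log\log r/\log r$. For square integrable $D$ and weights decaying like $r^{-\alpha}$, it is obtained when $\alpha<\frac{q-1}{2q-1}$ (see also Remark \ref{R-power}). These are only sufficient conditions, and they raise three questions:
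\begin{itemize}
\item Which weights exclude collisions?
\item Which weights produce flocking in mean for constant or square integrable intensity?
\item What happens for other intensities?
\end{itemize}

First, we show that collisions are excluded if and only if $\int_0^1\psi=\infty$, and that the particles then stay separated uniformly in time (Theorem \ref{T-coll}).

Second, for non-increasing $\psi$ and constant $D\neq0$, we prove the criterion stated in the abstract. It is a consequence of a two-sided estimate for the tail of the final diameter (Theorem \ref{T-const}), which is our main result. For square integrable $D$ we also obtain a necessary and sufficient condition (Theorem \ref{T-L2}). For power weights and $D\not\equiv0$, the exact range is $\alpha<1$, $\alpha\le1-\frac1q$ (Corollary \ref{C-power}).

Finally, for arbitrary $D$ we reduce the problem exactly to a scalar system (Proposition \ref{P-red}) and find the length scale on which $\psi$ must be tested (Theorem \ref{T-gen}). This settles all pairs of a power weight and a power intensity, including the critical ones (Proposition \ref{P-app}).

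Section \ref{sec:2} contains definitions and a priori results. Section \ref{sec:3} treats collisions, Section \ref{sec:4} the large time behavior, and Section \ref{sec:5} is a short discussion. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. We write
\[
\psi_{ij}=\psi(|x_i-x_j|),\quad\Psi(r)=\int_1^r\psi(s)\,ds,\quad A(t)=\int_0^tD^2\,ds,\quad M(t)=\int_0^tD\,dW .
\]

\section{Preliminary}\label{sec:2}

\subsection{Formulation as a random ODE}
Let $\cE=\exp(M-A/2)$ be the exponential martingale, and make the standard substitution $u_i=v_i/\cE$. By It\^o's formula, \eqref{CS} is equivalent to
\begin{equation}\label{RODE}
\dot x_i=\cE u_i,\qquad\dot u_i=\frac\lambda N\sum_{j\ne i}\psi_{ij}(u_j-u_i),\qquad u(0)=v^0 .
\end{equation}
For each path, \eqref{RODE} has a unique maximal collisionless solution on an interval $[0,\tau^*)$. This solution is adapted and stays centered. Since $\max_i|u_i|$ is non-increasing, $x$ is Lipschitz on bounded intervals, and $\tau^*<\infty$ forces $\min_{i\ne j}|x_i-x_j|\to0$ as $t\uparrow\tau^*$. Thus $\tau^*$ is the first collision time of \cite{HZ}. If $\psi$ has a locally Lipschitz extension to $[0,\infty)$, the solution continues globally through collisions.

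We will use the following consequences of Doob's inequality, for $K,h,\eta>0$:
\begin{equation}\label{Doob}
\P\big(\sup_t\cE>K\big)\le\frac1K,\quad
\P\big(\sup_{s\le t}M(s)>h\big)\le e^{-\frac{h^2}{2A(t)}},\quad
\P\big(\sup_t(|M|-\eta A)>h\big)\le2e^{-2\eta h}.
\end{equation}

\subsection{Definition of flocking}
Set $X=\max_{i,j}|x_i-x_j|$, $V=\max_{i,j}|v_i-v_j|$ and $U=V/\cE$, and write $X_0=X(0)$, $V_0=V(0)$. On centered configurations these diameters are norms, so the first part of the next definition agrees with that of \cite{HZ}.

\begin{definition}
A global solution \emph{flocks in mean} if $\lim_{t\to\infty}\E V(t)=0$ and $\sup_t\E X(t)<\infty$. The system \emph{flocks unconditionally} if the solution flocks in mean for every initial law with bounded support.
\end{definition}

\subsection{A priori results}
The inequalities \eqref{SDDI} below follow the method of Ha and Liu \cite{HL09}. The bound \eqref{TV} is a quantitative form, for symmetric weights, of a theorem of Hendrickx and Tsitsiklis \cite[Theorem 1(b)]{HT13}.

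\begin{lemma}\label{L-apriori}
For almost every $t$ in the interval of existence,
\begin{equation}\label{SDDI}
|\dot X|\le\cE U,\qquad\dot U\le-\lambda\psi_*(X)U .
\end{equation}
Moreover,
\begin{equation}\label{TV}
\sum_{i<j}\int_0^{\tau^*}\psi_{ij}|u_i-u_j|\,dt\le\frac N{2\lambda}\sum_{i<j}|v_i^0-v_j^0| .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is clear. Suppose $U=|u_i-u_j|>0$ and put $\nu=(u_i-u_j)/U$. Then $\langle u_k-u_i,\nu\rangle\le0\le\langle u_k-u_j,\nu\rangle$ for all $k$. Hence
\[
\langle\dot u_i-\dot u_j,\nu\rangle\le\frac\lambda N\psi_*(X)\sum_k\langle(u_k-u_i)-(u_k-u_j),\nu\rangle=-\lambda\psi_*(X)U.
\]

For \eqref{TV}, fix a unit vector $\nu$ and put $f_i=\langle u_i,\nu\rangle$, $n_i=\sum_j\operatorname{sgn}(f_i-f_j)$. If $f_i>f_j$, then $n_i-n_j\ge2$. Therefore, almost everywhere,
\[
\frac d{dt}\sum_{i<j}|f_i-f_j|=\sum_in_i\dot f_i=-\frac\lambda N\sum_{i<j}\psi_{ij}(n_i-n_j)(f_i-f_j)\le-\frac{2\lambda}N\sum_{i<j}\psi_{ij}|f_i-f_j| .
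\]
Integrate in time and average over $\nu$ in the unit sphere.
\end{proof}

For a positive continuous function $\phi$ and $y_0>0$, $w_0\ge0$, consider the scalar system
\begin{equation}\label{scalar}
\dot y=\phi w,\qquad\dot w=-\lambda\psi(y)w,\qquad(y,w)(0)=(y_0,w_0).
\end{equation}
Its solution is global, $y$ is non-decreasing and $w$ is non-increasing. Put $y_\infty=\lim_{t\to\infty}y(t)\le\infty$.

\begin{lemma}\label{L-comp}
Let $\psi$ be non-increasing. Suppose that locally Lipschitz functions $\tilde y,\tilde w\ge0$ satisfy $\dot{\tilde y}\le\phi\tilde w$ and $\dot{\tilde w}\le-\lambda\psi(\tilde y)\tilde w$ a.e., with $\tilde y(0)\le y_0$ and $\tilde w(0)\le w_0$. Then $\tilde y\le y$ and $\tilde w\le w$. The same holds with these six inequalities reversed.
\end{lemma}

\begin{proof}
Assume first that $\tilde y(0)<y_0$. As long as $\tilde y\le y$, we have $\tilde w\le w_0\exp(-\lambda\int\psi(y))=w$, so $y-\tilde y$ is non-decreasing. Hence it stays positive forever. The general case follows by continuity in $y_0$, and the reversed statement is proved in the same way.
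\end{proof}

In particular, $y$ is non-decreasing in $y_0$, $w_0$ and $\phi$. Note also that multiplying $\phi$ by a constant has the same effect on $y$ as multiplying $w_0$ by that constant.

\section{Collision-avoidance for general singular systems}\label{sec:3}

\begin{theorem}[Collision-avoidance and global existence]\label{T-coll}
Fix $N\ge2$, $d\ge1$ and $D\in L^2_{\rm loc}$.
\begin{itemize}
\item[(i)] If $\int_0^1\psi=\infty$, then \eqref{CS} has a unique global strong solution for every collisionless initial law, and
\[
\inf_{t\ge0}\min_{i\ne j}|x_i(t)-x_j(t)|>0\quad\text{a.s.}
\]
\item[(ii)] If $\int_0^1\psi<\infty$, then there are deterministic collisionless data for which $\P(\tau^*<\infty)$ is arbitrarily close to $1$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) covers weights such as $r^{-1}\sin^2(1/r)$, for which $\psi_*\equiv0$.
\end{remark}

\begin{proof}
(i). We have $|\frac d{dt}\Psi(|x_i-x_j|)|\le\cE\psi_{ij}|u_i-u_j|$. By \eqref{TV},
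\[
\sum_{i<j}\sup_{t<\tau^*}\big|\Psi(|x_i(t)-x_j(t)|)-\Psi(|x_i^0-x_j^0|)\big|\le\frac N{2\lambda}\Big(\sup_{t\ge0}\cE(t)\Big)\sum_{i<j}|v_i^0-v_j^0| .
\]
The right side is a.s. finite by \eqref{Doob}. Since $\Psi(0+)=-\infty$, all distances are bounded away from $0$ on $[0,\tau^*)$. Hence $\tau^*=\infty$.

(ii). Put $\xi_i=(i-\frac{N+1}2)\nu$ with a unit vector $\nu$, and take $x_i^0=\e\xi_i$, $v_i^0=-\xi_i$. The motion stays on the line $\R\nu$. Choose $\e$ so small that $2\lambda\int_0^{N\e}\psi\le\frac18$. We work on the event $\{\cE\ge\frac12\text{ on }[0,5\e]\}$, whose probability tends to $1$ as $\e\to0$.

Let $t<\tau^*\wedge5\e$. As long as $\max_i|u_i+\xi_i|\le\frac14$, the distances $r_{ij}=|x_i-x_j|$ satisfy $\dot r_{ij}=-\cE|u_i-u_j|\le-\frac14$. Consequently,
\[
|u_i(t)+\xi_i|\le\frac\lambda N\sum_{j\ne i}\int_0^t2\psi(r_{ij})|\dot r_{ij}|\,ds\le2\lambda\int_0^{N\e}\psi\le\frac18 .
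\]
By continuity these bounds hold up to $\tau^*\wedge5\e$. Then $r_{12}(t)\le\e-t/4$, which gives $\tau^*\le4\e$.
\end{proof}

\section{Large time behavior}\label{sec:4}

From now on, $\psi$ is \emph{non-increasing}, and either $\int_0^1\psi=\infty$ or $\psi$ has a locally Lipschitz extension to $[0,\infty)$. In both cases solutions are global. By \eqref{SDDI}, every sufficient condition for flocking below remains valid for a non-monotone weight if it is imposed on $\psi_*$.

Unless stated otherwise, $(y,w)$ solves \eqref{scalar} with $\phi=\cE$. Then $z=\cE w$ satisfies
\[
dy=z\,dt,\qquad dz=-\lambda\psi(y)z\,dt+Dz\,dW,
\]
and we define
\[
F(y_0,w_0):=\E y_\infty=y_0+\int_0^\infty\E z(t)\,dt .
\]
The function $F$ is non-decreasing in both variables. The function $\E z(t)$ is non-increasing, because $\E[\cE(t)w(t)]\le\E[\cE(t)w(s)]=\E[\cE(s)w(s)]$ for $s\le t$.

Let $\mathcal C$ be the set of centered collisionless data for which all coordinates of $x_k$ and $v_k$ are negative for every $k<N$. This is a nonempty open cone in the centered phase space. We write $x_N^1,v_N^1$ for the first coordinates of $x_N,v_N$.

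\begin{proposition}[Exact reduction]\label{P-red}
If $\E F(X_0,V_0)<\infty$, then $\E\sup_tX(t)<\infty$ and $\E V(t)=o(1/t)$. On the other hand,
\begin{equation}\label{lower}
\sup_t\E X(t)\ge\E\big[F(x_N^1(0),v_N^1(0));\,(x^0,v^0)\in\mathcal C\big].
\end{equation}
Hence the system flocks unconditionally if and only if $F$ is finite everywhere. If it is not, flocking in mean fails for every initial law that charges a certain nonempty open set.
\end{proposition}

\begin{proof}
Start the scalar system from $(X_0,V_0)$. By \eqref{SDDI} and Lemma \ref{L-comp}, $X\le y$ and $V\le z$. Since $\E z(t)$ is non-increasing and integrable, it is $o(1/t)$.

Now let the datum belong to $\mathcal C$. As long as all coordinates of $x_1,\dots,x_{N-1}$ are negative, the identity $x_N=-\sum_{k<N}x_k$ gives, for $j,k<N$ and each coordinate $l$,
\[
|x_k^l-x_j^l|\le x_N^l\le x_N^l-x_k^l .
\]
Thus $\psi_{kj}\ge\psi_{kN}$. Substituting $u_N=-\sum_{j<N}u_j$ in \eqref{RODE}, we find for $k<N$
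\[
\dot u_k=\frac\lambda N\sum_{j<N,\,j\ne k}(\psi_{kj}-\psi_{kN})u_j-\frac\lambda N\Big(\psi_{kN}+\sum_{j\ne k}\psi_{kj}\Big)u_k .
\]
This linear system has nonnegative off-diagonal coefficients, so the coordinates of $u_k$ stay nonpositive. The coordinates of $x_k$ are then non-increasing, and the sign conditions persist for all time. Since $|x_N-x_k|\ge x_N^1$, we obtain
\[
\dot u_N^1=-\frac\lambda N\sum_{k<N}\psi_{kN}(u_N^1-u_k^1)\ge-\lambda\psi(x_N^1)u_N^1 .
\]
By Lemma \ref{L-comp}, $X\ge x_N^1\ge y$, where $(y,w)$ starts from $(x_N^1(0),v_N^1(0))$. Monotone convergence yields \eqref{lower}. If $F(y_0,w_0)=\infty$, the open set is $\mathcal C\cap\{x_N^1>y_0,\ v_N^1>w_0\}$.
\end{proof}

\subsection{Nonzero constant intensity $D$}
In this case $\int_0^\infty\cE\,dt<\infty$ a.s., so the final diameter $X(\infty)=\lim_{t\to\infty}X(t)$ exists by \eqref{SDDI}. Define
\[
\theta=\frac{2\lambda}{D^2}\psi,\qquad G(r)=\frac1r\exp\Big(-\int_1^r\frac{\theta(s)}s\,ds\Big),\quad r\ge1 .
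\]
We call a datum \emph{dispersive} if $v_i^0\ne v_j^0$ and $x_i^0+sv_i^0\ne x_j^0+sv_j^0$ for all $i\ne j$ and $s\ge0$. For $d\ge2$, Lebesgue-almost every centered datum is dispersive. For $d=1$, dispersive data form a nonempty open set.

\begin{theorem}[Flocking criterion for constant intensity]\label{T-const}
Let $D\ne0$ be constant.
\begin{itemize}
\item[(i)] Suppose $\int_1^\infty G<\infty$. If $\E X_0<\infty$ and $\E V_0^q<\infty$ for some $q>1$, then $\E\sup_tX(t)<\infty$ and $\E V(t)=o(1/t)$.
\item[(ii)] For every deterministic dispersive datum there are $c,C>0$ such that
\[
cG(r)\le\P(X(\infty)>r)\le\P\big(\sup_tX(t)>r\big)\le CG(r),\qquad r\ge1 .
\]
\item[(iii)] Suppose $\int_1^\infty G=\infty$. Then $\E X(t)\to\infty$ whenever the initial datum is dispersive with positive probability.
\end{itemize}
\end{theorem}

\begin{remark}
(i). If $\psi(r)=k/\log r$ for large $r$, the criterion reads $k>D^2/(2\lambda)$. If $\psi(r)\asymp r^{-\alpha}$ at infinity with any $\alpha>0$, then $G(r)\asymp1/r$. Flocking in mean then fails for all dispersive data, however small the velocities and the noise are.

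(ii). For $d=1$ some restriction on the data is needed in (ii) and (iii). If $\psi>0$ and $\int_0^1\psi=\infty$, two approaching particles never cross, and they flock in mean.
\end{remark}

The proof rests on an exact formula. Put $\zeta=2z/D^2$. The diffusion $(y,\zeta)$ has generator
\begin{equation}\label{gen}
\tfrac12D^2\zeta\,\big(\partial_y-\theta(y)\partial_\zeta+\zeta\partial_\zeta^2\big).
\end{equation}
Let $\P_{a,b}$ be its law when started from $(a,b)$, and set
\[
\tau_r=\inf\{t:y(t)=r\},\qquad S_r(a,b)=\P_{a,b}(y_\infty>r).
\]
For $b>0$ and $r>a$, the function $y$ is strictly increasing, so $\{\tau_r<\infty\}=\{y_\infty>r\}$.

With $y$ as a clock, $\zeta$ is a squared Bessel process of negative, time-dependent dimension, up to scaling. The next formula is suggested by Siegmund duality \cite{Sie76}; see \cite{Fou} for the use of such dualities for branching processes. For constant $\theta$ it is Dufresne's identity \cite{Duf90}. We verify it directly.

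\begin{lemma}\label{L-exact}
Let $0<a<r$. Then $S_r(a,b)=\P(\xi\le b)$ for all $b>0$, where $\xi\ge0$ is a random variable with Laplace transform
\[
\E e^{-\mu\xi}=g(a,\mu):=\exp\Big(-\int_a^r\frac{(1+\theta(s))\mu}{1+\mu(s-a)}\,ds\Big).
\]
\end{lemma}

\begin{proof}
\step{Step 1} We first construct the distribution function. Since
\[
\frac\mu{1+\mu s}=\int_0^\infty(1-e^{-\mu l})s^{-2}e^{-l/s}\,dl,
\]
$g(a,\cdot)$ is the Laplace transform of an infinitely divisible variable $\xi\ge0$ with mean $\int_a^r(1+\theta)$.

The function $g(a,\cdot)$ is holomorphic off $(-\infty,0]$. In the sector $|\arg\mu|\le3\pi/4$ we have $|1+\mu s|^2\ge\frac12\max(1,|\mu|^2s^2)$ for $s\ge0$, and
\[
\operatorname{Re}\frac\mu{1+\mu s}=\frac{\operatorname{Re}\mu+|\mu|^2s}{|1+\mu s|^2}\ge-2|\mu|\mathbf 1_{\{s\le1/|\mu|\}} .
\]
So $|g|\le e^{2(1+\theta(a))}$ in the sector, and $\partial_ag$, $\partial_\mu g$ grow at most polynomially there. Let $\Gamma$ be the boundary of $\{|\mu|\ge1,\ |\arg\mu|\le3\pi/4\}$, oriented upwards. The function
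\[
H_r(a,b)=\frac1{2\pi i}\int_\Gamma e^{\mu b}g(a,\mu)\frac{d\mu}\mu
\]
is of class $C^{1,2}$ on $(0,r)\times(0,\infty)$. By Fubini's and Cauchy's theorems, for $\nu>1$,
\[
\int_0^\infty e^{-\nu b}H_r(a,b)\,db=\frac1{2\pi i}\int_\Gamma\frac{g(a,\mu)}{\mu(\nu-\mu)}\,d\mu=\frac{g(a,\nu)}\nu .
\]
Uniqueness of Laplace transforms gives $H_r(a,b)=\P(\xi\le b)$. Markov's inequality then yields
\begin{equation}\label{bdry}
H_r(a,b)\le e\,g(a,1/b)\le\frac{eb}{b+r-a},\qquad1-H_r(a,b)\le\frac1b\int_a^r(1+\theta).
\end{equation}

\step{Step 2} We now identify $H_r$ with $S_r$. Direct differentiation shows that $\partial_ag=\mu\big(\theta(a)g+\partial_\mu(\mu g)\big)$. An integration by parts along $\Gamma$ gives
\[
\partial_aH_r-\theta(a)\partial_bH_r+b\,\partial_b^2H_r=0 .
\]
By \eqref{gen}, $H_r(y,\zeta)$ is a local martingale on $[0,\tau_r)$ with values in $[0,1]$. By \eqref{bdry}, it tends to $1$ on $\{y_\infty>r\}$. It tends to $0$ on $\{y_\infty<r\}$, since $\zeta\le b\cE\to0$. Therefore
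\[
\P_{a,b}(y_\infty>r)\le H_r(a,b)\le\P_{a,b}(y_\infty\ge r).
\]
Applied with $r'\downarrow r$, these inequalities give $H_{r'}(a,b)\to S_r(a,b)$. On the other hand, $H_{r'}(a,b)\to H_r(a,b)$, because the Laplace transforms converge and $H_r(a,\cdot)$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-const}]
Put $\Theta=1+\theta(1)$. For $K,r\ge1$ we have
\begin{equation}\label{doubling}
K^{-\Theta}G(r)\le G(Kr)\le K^{-1}G(r).
\end{equation}

\step{Step 1} In this step we estimate $S_r$. For $1\le a<r$, let
\[
\Pi_r(a,b)=g(a,1/b)=\exp\Big(-\int_a^r\frac{1+\theta(s)}{s-a+b}\,ds\Big).
\]
Then, for $K\ge1$,
\begin{equation}\label{Pi}
\Pi_r(a,a)=\frac{G(r)}{G(a)},\qquad\Pi_r(a,b)\le\Pi_r(a,Kb)\le K^\Theta\Pi_r(a,b).
\end{equation}
Let $m=b/(2\Theta)$. Under the probability with density proportional to $e^{-\xi/m}$, the mean of $\xi$ is
\[
\int_a^r\frac{1+\theta(s)}{(1+(s-a)/m)^2}\,ds\le\Theta m=\frac b2 .
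\]
Hence $\P(\xi\le b)\ge\E[e^{-\xi/m};\xi\le b]\ge\frac12\Pi_r(a,m)$. Together with \eqref{bdry} and \eqref{Pi}, this gives
\begin{equation}\label{two}
c_\Theta\Pi_r(a,b)\le S_r(a,b)\le e\,\Pi_r(a,b),\qquad c_\Theta=\tfrac12(2\Theta)^{-\Theta}.
\end{equation}
If $b\le a$, then $\Pi_r(a,b)\le\frac b{r-a+b}\exp(-\int_a^r\theta(s)\,ds/s)$. Thus
\begin{equation}\label{small}
S_r(a,b)\le2e\,\frac ba\,\frac{G(r)}{G(a)}\qquad\text{for }b\le a,\ r\ge2a .
\end{equation}

\step{Step 2} Next we prove the upper bounds. Let $b=2V_0/D^2$ and $\rho=\max(1,X_0,b)$. For a deterministic datum, Lemma \ref{L-comp} and \eqref{two} give
\[
\P(\sup_tX>r)\le S_r(\rho,\rho)\le e\,G(r)/G(\rho),\qquad r>\rho .
\]
This is the upper bound in (ii). By \eqref{small},
\[
F(X_0,V_0)\le2\rho+\frac{2eb}{\rho G(\rho)}\int_\rho^\infty G(r)\,dr .
\]
If $\theta(\infty)>0$, the last term is at most $2eb/\theta(\infty)$. If $\theta(\infty)=0$ and $\int G<\infty$, it is at most $Cb\rho^{1-1/q}$, since $1/(\rho G(\rho))=\exp(\int_1^\rho\theta(s)\,ds/s)=\rho^{o(1)}$. H\"older's inequality and Proposition \ref{P-red} prove (i).

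\step{Step 3} We turn to the lower bound, and first show that the particles can follow the scalar system. Fix a dispersive datum. There is $c_0\in(0,\frac12]$ such that
\[
2c_0(1+s)\le|x_i^0-x_j^0+s(v_i^0-v_j^0)|\le\frac{1+s}{2c_0},\qquad i\ne j,\ s\ge0 .
\]
Start the scalar system from $y_0=w_0=1$, and define
\[
\Delta(s)=\psi(c_0s)-\psi(s/c_0),\qquad J(t)=\int_0^t\Delta(y)\,dt',\qquad\delta=\frac{c_0}{2\lambda(V_0+1)} .
\]
Since $u$ is centered, $\tilde u_i=u_i/w$ satisfies
\[
\dot x_i=\tilde u_i\,\dot y,\qquad\dot{\tilde u}_i=\frac\lambda N\sum_{j\ne i}(\psi_{ij}-\psi(y))(\tilde u_j-\tilde u_i).
\]
As long as $\max_i|\tilde u_i-v_i^0|\le c_0/2$, the first equation gives $c_0y\le|x_i-x_j|\le y/c_0$. The second then gives $|\tilde u_i-v_i^0|\le\lambda(V_0+1)J$. By continuity,
\begin{equation}\label{follow}
J(t)<\delta\quad\Longrightarrow\quad X(t)\ge c_0y(t),\quad V(t)\le(V_0+1)z(t).
\end{equation}

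\step{Step 4} We claim that there are $a,K>1$ and $c>0$ such that, for all $b\in[a,2a]$ and $r>a$,
\begin{equation}\label{good}
\P_{a,b}\big(\tau_r<\infty,\ J(\tau_r)<\delta/2,\ \zeta(\tau_r)\le Kr\big)\ge cG(r).
\end{equation}
For any $1\le a\le b\le2a$ and $s>a$, \eqref{Pi} and \eqref{two} give
\[
c_\Theta\frac{G(s)}{G(a)}\le S_s(a,b)\le e2^\Theta\frac{G(s)}{G(a)} .
\]
In particular, $S_{2r}(a,b)\ge c_1G(r)/G(a)$ with $c_1=2^{-\Theta}c_\Theta$.

Let $a<s\le r$. Using \eqref{small} when $b'\le s$, we have for all $b'>0$
\[
\frac{S_{2r}(s,b')}{b'}\le\frac1s\Big(2e\frac{G(2r)}{G(s)}+S_{2r}(s,b')\Big).
\]
The strong Markov property at $\tau_s$ therefore yields
\[
\E_{a,b}\Big[\frac1{\zeta(\tau_s)};\,y_\infty>2r\Big]\le\frac1s\Big(2e\frac{G(2r)}{G(s)}S_s(a,b)+S_{2r}(a,b)\Big)\le\frac Cs\,\frac{G(r)}{G(a)} .
\]
On $\{\tau_r<\infty\}$ we have $J(\tau_r)=\frac2{D^2}\int_a^r\Delta(s)\zeta(\tau_s)^{-1}ds$. Hence, with $C$ depending only on $\Theta$ and $D$,
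\[
\E_{a,b}[J(\tau_r);y_\infty>2r]\le C\frac{G(r)}{G(a)}\int_a^\infty\frac{\Delta(s)}s\,ds=C\frac{G(r)}{G(a)}\int_{c_0a}^{a/c_0}\frac{\psi(s)-\psi(\infty)}s\,ds .
\]
The last integral tends to $0$ as $a\to\infty$. We fix $a$ so large that
\[
\P_{a,b}\big(y_\infty>2r,\ J(\tau_r)\ge\delta/2\big)\le\frac{c_1}3\frac{G(r)}{G(a)} .
\]

Finally, $\Pi_{Kr}(r,Kr)\ge2^{-\Theta}$, so $S_{Kr}(r,b')\ge c_1$ for $b'\ge Kr$. The strong Markov property at $\tau_r$ and \eqref{doubling} give
\[
c_1\P_{a,b}\big(\tau_r<\infty,\ \zeta(\tau_r)>Kr\big)\le S_{Kr}(a,b)\le\frac{e2^\Theta}K\frac{G(r)}{G(a)} .
\]
For large $K$ this probability is also at most $\frac{c_1}3G(r)/G(a)$. Subtracting the two exceptional events from $\{y_\infty>2r\}$ proves \eqref{good}.

\step{Step 5} It remains to treat the beginning and the end of the trajectory. Return to $y_0=w_0=1$, and choose $t_0>0$ with $t_0\psi(c_0)<\delta/2$. The event
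\[
\{\tau_a<t_0,\ a<\zeta(\tau_a)<2a\}
\]
is an open set of Brownian paths on $[0,t_0]$. It is nonempty, because every positive continuous $z$ with $z(0)=1$ is produced by some continuous path: put $y=1+\int z$ and solve $\cE=z\exp(\lambda\int\psi(y))$ for $W$. So this event has positive probability, and on it $J(\tau_a)<\delta/2$.

By \eqref{good}, \eqref{follow} and the strong Markov property, for each $r>a$ there is an event in $\F_{\tau_r}$, of probability at least $cG(r)$, on which
\[
\tau_r<\infty,\qquad X(\tau_r)\ge c_0r,\qquad V(\tau_r)\le Cr .
\]
By \eqref{SDDI}, $|X(\infty)-X(\tau_r)|\le V(\tau_r)I$, where $I=\int_{\tau_r}^\infty\cE(t)/\cE(\tau_r)\,dt$. On $\{\tau_r<\infty\}$, the variable $I$ is independent of $\F_{\tau_r}$. Lemma \ref{L-exact} with $\theta=0$ gives $\P(I\le\e)=e^{-2/(D^2\e)}>0$ for every $\e>0$. Taking $\e=c_0/(2C)$, we conclude that
\[
\P\big(X(\infty)\ge c_0r/2\big)\ge cG(r),\qquad r>a .
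\]
In view of \eqref{doubling}, this proves (ii).

If $\int G=\infty$, then (ii) gives $\E[X(\infty)\mid x^0,v^0]=\infty$ on the event that the datum is dispersive. Part (iii) follows from Fatou's lemma.
\end{proof}

\subsection{Square integrable intensity $D(t)$}
Let $\sigma=\|D\|<\infty$, where $\|\cdot\|$ is the norm of $L^2(0,\infty)$. For $h\in L^2(0,\infty)$ put $k_h(t)=\int_0^tDh\,ds$. Let $Y(h;y_0,w_0)$ be the value of $y_\infty$ for the \emph{deterministic} system \eqref{scalar} with $\phi=e^{k_h}$.

\begin{theorem}[Flocking criterion for square integrable intensity]\label{T-L2}
\ \begin{itemize}
\item[(i)] The system flocks unconditionally if and only if
\begin{equation}\label{control}
\sup_{h\in L^2}Y(h;y_0,w_0)\,e^{-\|h\|^2/2}<\infty\qquad\text{for all }y_0,w_0>0 .
\end{equation}
\item[(ii)] A sufficient condition for this is
\begin{equation}\label{Psi}
\lim_{r\to\infty}\Psi(r)\,e^{-\sigma\sqrt{2\log r}}=\infty .
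\end{equation}
\item[(iii)] It is necessary that \eqref{Psi} hold with $\sqrt{A(T)}$ in place of $\sigma$, for every $T<\infty$. In particular, \eqref{Psi} is necessary and sufficient when $D$ has bounded support.
\end{itemize}
\end{theorem}

\begin{remark}
For $D\equiv0$, \eqref{Psi} is the classical condition $\int^\infty\psi=\infty$ of \cite{HL09}. In general, put $\sigma_c=\liminf_{r\to\infty}\log\Psi(r)/\sqrt{2\log r}$. Then unconditional flocking holds for $\sigma<\sigma_c$ and fails for $\sigma>\sigma_c$.
\end{remark}

\begin{proof}
(i). The process $M$ is a centered Gaussian element of $C[0,\infty]$, and its Cameron--Martin unit ball is $\{k_h:\|h\|\le1\}$. Choose $m$ so that $\mathcal B=\{f:\sup|f|\le m\}$ satisfies $\P(M\in\mathcal B)\ge\frac12$. The Cameron--Martin lower bound for shifted symmetric sets and Borell's inequality \cite{Bor75,Bog98} state that
\[
\P(M\in k_h+\mathcal B)\ge\tfrac12e^{-\|h\|^2/2},\qquad
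\P\big(M\notin\{k_h:\|h\|\le\ell\}+\mathcal B\big)\le e^{-\ell^2/2}.
\]
When $M\in k_h+\mathcal B$, we have $e^{-m-\sigma^2/2}e^{k_h}\le\cE\le e^me^{k_h}$. Lemma \ref{L-comp} gives
\[
F(y_0,e^{m+\sigma^2/2}w_0)\ge\tfrac12Y(h;y_0,w_0)e^{-\|h\|^2/2}.
\]
So \eqref{control} is necessary by Proposition \ref{P-red}.

Conversely, assume \eqref{control}. If $\|h\|\le\ell+1$, then $h'=\frac\ell{\ell+1}h$ satisfies $\|h'\|\le\ell$ and $k_h\le k_{h'}+\sigma$. Hence, outside an event of probability at most $e^{-(\ell+1)^2/2}$,
\[
y_\infty\le\sup_{\|h'\|\le\ell}Y(h';y_0,e^{m+\sigma}w_0)\le Ce^{\ell^2/2}.
\]
It follows that $F(y_0,w_0)\le C+C\int_0^\infty\ell e^{\ell^2/2-(\ell+1)^2/2}\,d\ell<\infty$.

(ii). Every solution of \eqref{scalar} satisfies
\begin{equation}\label{identity}
\lambda\big(\Psi(y_\infty)-\Psi(y_0)\big)=\int_0^\infty\phi\,(-\dot w)\,dt .
\end{equation}
Since $e^{k_h}\le e^{\sigma\|h\|}$, we get $\Psi(Y)\le Ce^{\sigma\|h\|}$. By \eqref{Psi}, there is $r_0$ with $\Psi(r)>Ce^{\sigma\sqrt{2\log r}}$ for $r\ge r_0$. Thus $Y\le\max(r_0,e^{\|h\|^2/2})$, which gives \eqref{control}.

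(iii). Take $y_0=1$ and $h=\ell D\mathbf 1_{[0,T]}/\sqrt{A(T)}$, or $h=0$ if $A(T)=0$. Then $\phi=e^{\ell\sqrt{A(T)}}$ on $[T,\infty)$, and $w(T)\ge w_0e^{-\lambda\psi(1)T}$. By \eqref{control}, $Y\le r:=Ce^{\ell^2/2}$ with $C=C(w_0)$. In particular $w(\infty)=0$, and \eqref{identity} gives
\[
\lambda\Psi(r)\ge w_0e^{-\lambda\psi(1)T}e^{\ell\sqrt{A(T)}} .
\]
As $\ell\to\infty$, we have $\sqrt{2\log r}-\ell\to0$. So $\liminf_{r\to\infty}\Psi(r)e^{-\sqrt{2A(T)\log r}}\ge w_0e^{-\lambda\psi(1)T}/\lambda$, and $w_0$ is arbitrary.
\end{proof}

\begin{corollary}[Power weights]\label{C-power}
Let $0<\sigma<\infty$, $1\le q\le\infty$, and $\psi(r)\asymp r^{-\alpha}$ on $[1,\infty)$ with $\alpha>0$. Flocking in mean holds for all initial laws with $X_0\in L^1$ and $V_0\in L^q$ if and only if
\[
\alpha<1\quad\text{and}\quad\alpha\le1-\frac1q .
\]
\end{corollary}

\begin{proof}
If $\alpha\ge1$, then $\Psi(r)\le C\log r$, and Theorem \ref{T-L2}(iii) rules out unconditional flocking.

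Let $\alpha<1$ and $y_0\ge1$. We have $\inf\cE>0$ a.s., and $\sup\cE$ has all moments by \eqref{Doob}. By \eqref{identity}, $y_\infty<\infty$. Hence $w(\infty)=0$, and the right side of \eqref{identity} lies between $w_0\inf\cE$ and $w_0\sup\cE$. Since $1+\Psi(r)\asymp r^{1-\alpha}$,
\[
F(y_0,w_0)\asymp y_0+w_0^{1/(1-\alpha)} .
\]
Proposition \ref{P-red} gives flocking when $q\ge1/(1-\alpha)$. Otherwise take $(x,v)\in\mathcal C$ with $x_N^1=v_N^1=1$, and a positive variable $\xi\in L^q\setminus L^{1/(1-\alpha)}$. By \eqref{lower}, the datum $(x,\xi v)$ does not flock in mean.
\end{proof}

\begin{remark}\label{R-power}
The exponent $\alpha=1$, which flocks without noise, is lost for every $D\not\equiv0$ in $L^2$. In the arXiv version of \cite{HZ}, flocking is also asserted for $\alpha<\frac13$ and every $q>1$. The corollary shows that this needs the restriction $q\ge1/(1-\alpha)$. The truncation level $L(s)$ is missing from some of the integrals estimated in that proof.
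\end{remark}

\subsection{General intensity $D(t)$}
For $t\ge1$, define the length scale
\[
R(t)=\exp\Big[\Big(\sqrt{\log t}+\sqrt{A(t)/2}\Big)^2\Big].
\]
It is continuous and strictly increasing, and $R(t)\ge t$.

\begin{theorem}[Critical scale for general intensity]\label{T-gen}
Let $D\in L^2_{\rm loc}$ be arbitrary, and let $\e\in(0,1)$.
\begin{itemize}
\item[(i)] If $\liminf_{t\to\infty}\lambda t\,\psi(R(t)^{1+\e})>1$, the system flocks unconditionally.
\item[(ii)] If $\limsup_{t\to\infty}\lambda t\,\psi(R(t)^{1-\e})<1$, it does not.
\end{itemize}
\end{theorem}

\begin{proof}
For $\beta\ge0$, let $(y_\beta,w_\beta)$ solve \eqref{scalar} with $\phi=\exp(M+(\beta+\frac12)A)$ and data $(y_0,w_0)$. Girsanov's theorem for the shift $M\mapsto M+(1+\beta)A$ gives
\begin{equation}\label{Gir}
\E z(t)=\E\big[w_\beta(t)\,e^{-\beta M(t)-\beta^2A(t)/2}\big].
\end{equation}

\step{Flocking} Take $\beta=0$. For large integers $k$, define $t_k$ by $R(t_k)=e^k$, and let
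\[
B_k=\Big\{\sup_{t\le t_k}M(t)>\sqrt{2A(t_k)\log t_k}+\e k/2\Big\}.
\]
Since $A(t_k)\le2k$, \eqref{Doob} gives $\P(B_k)\le t_k^{-1}e^{-\e^2k/16}$. Outside $B_k$, and for $k$ beyond a deterministic $k_0$,
\[
y_\beta(t_k)\le y_0+w_0e^{(1+\e/2)k}\le R(t_{k-1})^{1+\e}.
\]
Enlarging $k_0$, we may assume that $\lambda t\psi(R(t)^{1+\e})\ge\gamma>1$ for $t\ge t_{k_0}$.

Let $L$ be the supremum of $t_{k_0}$ and of those $t_k$, $k\ge k_0$, for which $B_k$ occurs. Then $\E L\le t_{k_0}+\sum_kt_k\P(B_k)<\infty$. For $t>L$ we have $y_\beta(t)\le R(t)^{1+\e}$, and therefore $w_\beta(t)\le w_0(L/t)^\gamma$. By \eqref{Gir},
\[
\int_0^\infty\E z(t)\,dt\le\frac\gamma{\gamma-1}\,w_0\,\E L<\infty .
\]
Proposition \ref{P-red} proves (i).

\step{Non-flocking} Let $a=\liminf_{t\to\infty}A(t)/\log t$, and choose
\[
\beta=\frac2\e\ \text{ if }a=0,\qquad\beta=\Big(1-\frac\e8\Big)\sqrt{\frac2a}\ \text{ if }0<a<\infty,\qquad\beta=0\ \text{ if }a=\infty .
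\]
Fix $\eta\in(0,\e/16]$, so small that $(\beta^2/2+\beta\eta)a<1$ when $a<\infty$. For large $t$,
\[
\frac\e4\log t+\Big(\beta+\frac\e{16}\Big)A(t)\ge\Big(1-\frac\e4\Big)\sqrt{2A(t)\log t}.
\]
For $a=0$ this is the arithmetic-geometric mean inequality; otherwise it follows from the definition of $a$. Hence there are $\gamma>1$ and $t_*\ge e$ such that, for $t\ge t_*$,
\begin{equation}\label{choice}
t\,e^{(\beta+1/2-\eta)A(t)}\ge R(t)^{1-\e/4},\qquad\lambda\gamma t\,\psi(R(t)^{1-\e})\le1 .
\end{equation}

Put $\Lambda(t)=\lambda\gamma\int_{t_*}^t\psi(R(s)^{1-\e/2})\,ds$. We claim that
\begin{equation}\label{Lam}
\Lambda(t)\le\log t,\qquad\Lambda(t)\le C(1+\log\log R(t)).
\end{equation}
The first bound follows from \eqref{choice}. For the second, let $s_0=t_*$ and $R(s_{k+1})^{1-\e}=R(s_k)^{1-\e/2}$. By \eqref{choice}, the interval $[s_k,s_{k+1}]$ contributes at most $(s_{k+1}-s_k)/s_{k+1}\le1$ to $\Lambda$, while $\log R(s_k)$ grows geometrically. This proves \eqref{Lam}. In particular, $e^{-\Lambda}\ge cR^{-\e/4}$.

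By \eqref{Doob}, the event $\Omega_0=\{|M|\le\eta A+m\text{ for all }t\}$ has probability at least $\frac12$ for some $m$. Take $y_0>R(t_*)$. We show that, for large $w_0$, on $\Omega_0$,
\begin{equation}\label{boot}
y_\beta(\gamma t)>R(t)^{1-\e/2}\qquad\text{for all }t\ge t_* .
\end{equation}
This holds at $t_*$. If it holds on $[t_*,t)$, then
\begin{equation}\label{wlow}
w_\beta(\gamma t)\ge w_0e^{-\lambda\psi(1)\gamma t_*}e^{-\Lambda(t)} .
\end{equation}
Integrating $\dot y_\beta$ over $[t,\gamma t]$ and using \eqref{choice}, we obtain
\[
y_\beta(\gamma t)\ge(\gamma-1)e^{-m}R(t)^{1-\e/4}w_\beta(\gamma t)\ge cw_0R(t)^{1-\e/2},
\]
with $c$ independent of $t$ and $w_0$. If $cw_0\ge2$, there is no first time at which \eqref{boot} fails.

Thus \eqref{wlow} holds on $\Omega_0$ for all $t\ge t_*$. Since $w_\beta(t)\ge w_\beta(\gamma t)$, \eqref{Gir} gives
\[
\E z(t)\ge c\exp\big(-\Lambda(t)-(\beta^2/2+\beta\eta)A(t)\big).
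\]
If $a=\infty$, then $\E z(t)\ge c/t$ by \eqref{Lam}. If $a<\infty$, take $t_n\to\infty$ with $A(t_n)/\log t_n\to a$. Then $\Lambda(t_n)=O(\log\log t_n)$, so $t_n\E z(t_n)\to\infty$. In both cases the non-increasing function $\E z$ is not integrable, and $F(y_0,w_0)=\infty$. Proposition \ref{P-red} proves (ii).
\end{proof}

\section{Conclusions and discussion}\label{sec:5}

Collision-avoidance for \eqref{CS} is governed by $\int_0^1\psi$ alone, whatever the noise. Flocking in mean depends on the tail of $\psi$ and on the accumulated variance $A(t)$, and its threshold does not depend on $N$ or $d$. For constant and for square integrable intensities we have obtained deterministic necessary and sufficient conditions. For other intensities, the exact criterion is the finiteness of $F$. The explicit test of Theorem \ref{T-gen} does not decide weights that are borderline for it or oscillate across it, although Appendix \ref{App} treats the main borderline case. Our necessary conditions for flocking use the monotonicity of $\psi$, and we have not considered continuation after collisions for weakly singular weights.

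\appendix
\section{Flocking for power weights and power intensities}\label{App}

\begin{proposition}\label{P-app}
Under the standing assumptions of Section \ref{sec:4}, let $\psi(r)\asymp r^{-\alpha}$ on $[1,\infty)$ with $\alpha>0$. Let $D(t)=D_0(1+t)^{-\kappa}$ with $D_0\ne0$ and $\kappa\in\R$. The system flocks unconditionally if and only if
\[
\kappa>\tfrac12\ \text{ and }\ \alpha<1,\qquad\text{or}\qquad\kappa=\tfrac12\ \text{ and }\ \alpha\le\alpha_c:=\big(1+|D_0|/\sqrt2\big)^{-2}.
\]
\end{proposition}

\begin{proof}
The case $\kappa>\frac12$ is Corollary \ref{C-power}. If $\kappa<\frac12$, then $R(t)$ grows faster than every power of $t$, and Theorem \ref{T-gen}(ii) applies. If $\kappa=\frac12$, then $R(t)=t^{1/\alpha_c+o(1)}$, and the same theorem excludes $\alpha>\alpha_c$.

It remains to treat $\kappa=\frac12$ and $\alpha\le\alpha_c$. We may take $y_0\ge1$ and $w_0>0$. Put
\[
\beta=\frac{\sqrt2}{|D_0|},\qquad T=1+t,\qquad\rho=y+Tz,\qquad p=z\rho^{\alpha_c-1},\qquad n=1+\beta+\frac1\beta .
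\]
Then $\alpha_c=\beta^2/(1+\beta)^2$, and $\lambda\psi(y)\ge c_1\rho^{-\alpha_c}$ for some $c_1>0$. Let
\[
\mathcal L=\partial_t+z\partial_y-\lambda\psi(y)z\partial_z+\frac{D_0^2}{2T}z^2\partial_z^2,\qquad H_1=z\rho^{\alpha_c},\qquad H_2=z^{1+\beta}T^{-1-1/\beta}.
\]
Since $\partial_zH_1\ge\rho^{\alpha_c}$ and $\partial_z^2H_1\le2T\rho^{\alpha_c-1}$,
\[
\mathcal LH_1\le z\big(-c_1+(2+D_0^2)p\big).
\]
In $\mathcal LH_2$, the time derivative cancels the second order term. Using $T\le\rho/z$ and the identity $(1-\alpha_c)n=\alpha_c+1+1/\beta$, we find
\[
\mathcal LH_2=-(1+\beta)\lambda\psi(y)H_2\le-c_1z\,p^n .
\]
As $n>1$, we have $\mathcal L(H_1+KH_2)\le-c_1z/2$ for a large constant $K$. It\^o's formula, localization and $H_1,H_2\ge0$ give $\int_0^\infty\E z(t)\,dt<\infty$. Proposition \ref{P-red} completes the proof.
\end{proof}

\end{document}
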